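# The Green function of the p-adic Hardy operator in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendikov, Grigor'yan and Molchanov proved two-sided estimates for the Green function of $H=\mathfrak D^\alpha+b|x|^{-\alpha}$ on $\mathbb Q_p$. We give a short proof by computing this function exactly. The computation uses one geometric series and the resolvent of the second difference on $\mathbb Z$, and it gives the optimal constants. It covers every $b$ above the critical value $b_*$. We also show that the estimate, originally stated for $b\ge b_*$, is false at $b=b_*$, where no Green function exists.

## 1. Introduction

### Setting

Fix a prime $p$ and $0<\alpha<1$. Write $|x|$ for the $p$-adic norm, and normalize Haar measure so that a closed ball of radius $r\in p^{\mathbb Z}$ has measure $r$. Functions are real-valued, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(\mathbb Q_p)$. Let $\mathcal D$ be the space of locally constant functions with compact support, and let $\mathcal D_0=\{\varphi\in\mathcal D:\varphi(0)=0\}$.

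The Taibleson–Vladimirov operator $L=\mathfrak D^\alpha\ge0$ is given on its core $\mathcal D$ by (see [8])
$$
L\varphi(x)=c\int\frac{\varphi(x)-\varphi(y)}{|x-y|^{1+\alpha}}\,dy,\qquad c=\frac{p^\alpha-1}{1-p^{-1-\alpha}}.\tag{1}
$$
For $\varphi\in\mathcal D$ put
$$
H\varphi=L\varphi+b|x|^{-\alpha}\varphi,\qquad Q_b(\varphi)=\int\varphi\,H\varphi .
$$
A *weak solution* of $Hu=v$ is a function $u$ with $\int|u|(1+|x|)^{-1-\alpha}dx<\infty$ such that $\int u\,H\varphi=\int v\varphi$ for all $\varphi\in\mathcal D_0$.

Set
$$
\Gamma_p(z)=\frac{1-p^{z-1}}{1-p^{-z}},\qquad \sigma=\frac{1+\alpha}2,\qquad\tau=\frac{1-\alpha}2,\qquad b_*=-\Gamma_p(\sigma)^2 .
$$
As we check in Step 2 below, the equation
$$
b=-\Gamma_p(1+\beta)\,\Gamma_p(\alpha-\beta)\tag{2}
$$
is an increasing bijection from $\beta\in[-\tau,\alpha)$ to $b\in[b_*,\infty)$. We write $\nu=\beta+\tau\in[0,\sigma)$.

For distinct nonzero $x,y$, define $m$, $M$ and the integer $d\ge0$ by
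$$
m=\min(|x|,|y|),\qquad M=\max(|x|,|y|),\qquad |x-y|=p^{-d}M .
$$
If $d\ge1$, then $m=M$.

### Known results

The main theorem of Bendikov, Grigor'yan and Molchanov [1, Theorems 4.1, 4.6 and Corollary 4.7] states the following for $b\ge b_*$. The operator $H$ is self-adjoint and non-negative, and it has a Green function $g_b$, continuous off the diagonal, such that
$$
\frac{g_b(x,y)}{g_0(x,y)}\asymp\Big(\frac mM\Big)^\beta.\tag{3}
$$
Here $g_0(x,y)=|x-y|^{\alpha-1}/\Gamma_p(\alpha)$ is the Green function of $L$. The journal version is [2]. Of [2] I have consulted only the abstract, so the comparisons below refer to [1].

In [1], non-negativity comes from a carré du champ argument and Fourier transforms of homogeneous distributions. For (3), an $h$-transform and a change of measure turn $H$ into a non-homogeneous hierarchical Laplacian. Its Green function is estimated through the general theory of such operators and volume bounds in a new ultrametric. An $L^q$ duality argument then transfers the result to $H$. I know of no other proof of (3).

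Sun [7] recently proved the sharp Hardy inequality on $\mathbb Q_p^n$ by a ground state representation. For $n=1$ this is the inequality $Q_{b_*}\ge0$, together with the optimality of $b_*$.

### Result

**Theorem.**

**(a)** *For $b\ge b_*$ the form $Q_b$ is non-negative and closable on $\mathcal D$. Its closure defines a non-negative self-adjoint operator, again denoted by $H$.*

**(b)** *Let $b>b_*$, and define*
$$
g_b(x,y)=M^{\alpha-1}\Big(\frac mM\Big)^{\beta}\sum_{j=0}^d\gamma_j(b),\tag{4}
$$
*where*
$$
\gamma_0(b)=\frac{(p^\alpha-1)\,p^\sigma}{(p^\alpha+b)^2(p^\nu-p^{-\nu})},\qquad
\gamma_j(b)=\frac{(1-p^{-\alpha})\,p^{j(1-\alpha)}}{(1+bp^{-j\alpha})(1+bp^{-(j+1)\alpha})}\quad(j\ge1).
$$
*Then $g_b$ is the Green function of $H$. Precisely, let $v\in L^2$ with $|x|^{\alpha/2}v\in L^2$, for instance $v\in\mathcal D$. Then*
$$
\lim_{\lambda\downarrow0}\langle(H+\lambda)^{-1}v,v\rangle=\iint g_b(x,y)v(x)v(y)\,dx\,dy<\infty.\tag{5}
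$$
*Moreover, $u=\int g_b(\cdot,y)v(y)\,dy$ is the unique weak solution of $Hu=v$ in the class $|x|^{-\alpha/2}u\in L^2$. This class contains the domain of $H$.*

**(c)** *For $b>b_*$ put $K_b=\gamma_0(b)/\gamma_0(0)$. Then*
$$
\min(1,K_b)\Big(\frac mM\Big)^\beta\le\frac{g_b(x,y)}{g_0(x,y)}\le\max(1,K_b)\Big(\frac mM\Big)^\beta,\tag{6}
$$
*and both constants are optimal.*

**(d)** *For $b=b_*$ there is no Green function: the limit in (5) is $+\infty$ for every nonzero $v\ge0$ in $\mathcal D$.*

By (4), $g_b$ is finite and locally constant on $\{x\ne y,\ xy\ne0\}$. It extends continuously, with values in $[0,\infty]$, to all $x\ne y$. On the axes it is infinite exactly when $\beta<0$, as (3) requires.

**What is new.** The main contribution is the proof, which uses none of the tools listed above and no result of [1]. To my knowledge, formula (4), the optimal constants in (6), and part (d) are also new.

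Two assertions of [1] are absent from the Theorem because they are false.

- One is the endpoint $b=b_*$ of (3). The arguments in [1, §§4.1–4.2] that lead to (3) assume $\beta>-\tau$, that is, $b>b_*$.
- The other is essential self-adjointness for all $b\ge b_*$, claimed in the abstract of [1]. The abstract of [2] claims closability and a self-adjoint minimal closure instead; part (a) gives this in the sense of forms.

Section 3 settles both points. It is not needed for the Theorem.

**The idea and its sources.** Multiplying $H$ on both sides by $|x|^{\alpha/2}$ gives $T+b$, where $T$ is dilation invariant and does not depend on $b$. So the Green function is a weighted resolvent kernel of $T$, and this resolvent is elementary.

Using dilation invariance in this way is classical in $\mathbb R^n$; see Herbst [4]. Our splitting of $T$ into a diagonal part and a radial Toeplitz part parallels Burnol's analysis of $\log|x|+\log|\xi|$ in [3, §F]. The compactly supported eigenfunctions of $L$ go back to Vladimirov and Kozyrev [8, 6], and Kochubei [5] exploited the simple action of $L$ on radial functions. We derive what we need from (1).

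## 2. Proof of the Theorem

Put $\rho(x)=|x|^{\alpha/2}$ and $T=\rho L\rho$. Multiplication by $\rho$ is a bijection of $\mathcal D_0$, and on $\mathcal D_0$ we have $\rho H\rho=T+b$.

On $\ell^2(\mathbb Z)$ let $(Nw)_n=w_{n-1}+w_{n+1}$, so that $\|N\|\le2$, and put $\omega_s=p^s+p^{-s}$. For $s>0$, direct substitution shows that $R_s=(\omega_s-N)^{-1}$ has the matrix
$$
R_s(n,k)=\frac{p^{-s|n-k|}}{p^s-p^{-s}}.\tag{7}
$$

### Step 1. The operator $T$

If $B$ is a ball of radius $r$ and $z\in B$, then
$$
L1_B(x)=r^{-\alpha}1_B(x)-c\,r\,\max(|x-z|,pr)^{-1-\alpha}.\tag{8}
$$
For $x\notin B$ this is immediate from (1), since $|x-y|=|x-z|\ge pr$ for $y\in B$. For $x\in B$ the left side is $c(1-p^{-1})\sum_{k\ge1}(p^kr)^{-\alpha}$, and both sides equal $r^{-\alpha}(1-p^{-1})/(1-p^{-1-\alpha})$.

The last term of (8) depends only on the *parent* of $B$, the ball of radius $pr$ containing it. The sphere $S_n=\{|x|=p^n\}$ has measure $|S_n|=(1-p^{-1})p^n$. It is the union of $p-1$ balls of radius $p^{n-1}$ with the common parent $\{|x|\le p^n\}$.

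Let $P_0f(x)$ be the mean of $f$ over the sphere containing $x$. For $j\ge1$, let $P_jf(x)$ be its mean over the ball $\{y:|y-x|\le p^{-j}|x|\}$. These are increasing orthogonal projections that preserve $\mathcal D_0$. For each $\varphi\in\mathcal D_0$ we have $P_j\varphi=\varphi$ when $j$ is large.

*The non-radial part.* Let $\varphi\in\mathcal D_0$ and $j\ge1$. Then $(P_j-P_{j-1})\varphi$ is a finite linear combination of differences $1_B-1_{B'}$, where $B$ and $B'$ lie in one sphere $S_n$, have radius $p^{n-j}$, and have the same parent. By (8), $L$ multiplies such a difference by $p^{(j-n)\alpha}$. Hence $T$ multiplies it by $p^{j\alpha}$.

*The radial part.* Summing (8) over the $p-1$ balls that form $S_n$ gives
$$
L1_{S_n}=p^{(1-n)\alpha}1_{S_n}-c\,|S_n|\max(|x|,p^n)^{-1-\alpha}.
$$
Identify the radial functions $P_0L^2$ with $\ell^2(\mathbb Z)$ through the orthonormal basis $e_n=|S_n|^{-1/2}1_{S_n}$. Then $Te_n$ is radial, and
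$$
\langle Te_n,e_k\rangle=p^\alpha\delta_{nk}-c(1-p^{-1})\,p^{-\sigma|n-k|}.
$$

Comparing this with (7), we obtain
$$
T=(p^\alpha-CR_\sigma)P_0+\sum_{j\ge1}p^{j\alpha}(P_j-P_{j-1}),\qquad C=(1-p^{-1})(p^\alpha-1)p^\sigma .\tag{9}
$$
This is an orthogonal sum of bounded self-adjoint operators, and $\mathcal D_0$ contains a dense subspace of each summand. So (9) defines a self-adjoint operator with core $\mathcal D_0$, which we still call $T$.

### Step 2. Proof of (a)

Expanding the products gives $C=p^\alpha(\omega_\sigma-\omega_\tau)$ and turns (2) into
$$
b=-\Gamma_p(\sigma+\nu)\Gamma_p(\sigma-\nu)=p^\alpha\,\frac{\omega_\nu-\omega_\tau}{\omega_\sigma-\omega_\nu}.
$$
Thus (2) is equivalent to
$$
a:=p^\alpha+b=\frac{C}{\omega_\sigma-\omega_\nu}.\tag{10}
$$
In particular $a>0$, and $b$ increases from $b_*$ to $\infty$ as $\nu$ runs through $[0,\sigma)$. The value $b=0$ corresponds to $\nu=\tau$.

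By (10) with $\nu=0$, we have $CR_\sigma\le C/(\omega_\sigma-2)=p^\alpha+b_*$. Hence (9) gives $T+b_*\ge0$, that is,
$$
Q_b(\varphi)\ge(b-b_*)\|\varphi/\rho\|^2\qquad(\varphi\in\mathcal D_0).\tag{11}
$$
So on $\mathcal D_0$ the form $Q_b$ comes from a densely defined non-negative symmetric operator. By Friedrichs' theorem it is closable, and its closure defines a non-negative self-adjoint operator $H$.

Starting from $\mathcal D$ gives the same closure. Indeed, let $B_r=\{|x|\le r\}$. By scaling, $Q_0(1_{B_r})$ and $\|1_{B_r}/\rho\|^2$ are finite multiples of $r^{1-\alpha}$. Thus, as $r\to0$, every $\varphi\in\mathcal D$ is the limit of the functions $\varphi-\varphi(0)1_{B_r}\in\mathcal D_0$ in the norm $(\|f\|^2+Q_0(f)+\|f/\rho\|^2)^{1/2}$. The form $Q_b$ is continuous in this norm, so (a) follows.

### Step 3. Inverting $T+b$

Let $b>b_*$, so that $\nu>0$. By (9) and (10), on radial functions
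$$
T+b=a-CR_\sigma=a(\omega_\nu-N)R_\sigma .
$$
The inverse of this operator is $a^{-1}(\omega_\sigma-N)R_\nu=a^{-1}+Ca^{-2}R_\nu$. On the range of $P_j-P_{j-1}$, the inverse of $T+b$ is the number $\mu_j=(p^{j\alpha}+b)^{-1}$. Since $\mu_1=a^{-1}$ and $\mu_j\downarrow0$, summation by parts gives
$$
A:=(T+b)^{-1}=Ca^{-2}R_\nu P_0+\sum_{j\ge1}(\mu_j-\mu_{j+1})P_j .\tag{12}
$$

Every term has a non-negative kernel. By (7), the kernel of $R_\nu P_0$ is
$$
\frac{(m/M)^\nu}{(1-p^{-1})(p^\nu-p^{-\nu})\sqrt{mM}} .
$$
For $j\ge1$, the kernel of $P_j$ is $p^j/M$ if $j\le d$, in which case $m=M$, and it is $0$ otherwise. Add these kernels and multiply by $\rho(x)\rho(y)=(mM)^{\alpha/2}$. Since $p^j(\mu_j-\mu_{j+1})=\gamma_j(b)$, we find that **the kernel of $\rho A\rho$ is the function $g_b$ in (4).**

### Step 4. Proof of (b)

Let $u/\rho$ and $\rho v$ be in $L^2$. With $\varphi=\rho\psi$, the weak equation $Hu=v$ reads
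$$
\langle u/\rho,(T+b)\psi\rangle=\langle\rho v,\psi\rangle\qquad(\psi\in\mathcal D_0).
$$
Since $\mathcal D_0$ is a core for $T$, this holds if and only if $u=\rho A\rho v$. The equation then also holds against all $\varphi\in\mathcal D$, because $\|\rho H1_{B_r}\|^2=O(r^{1-\alpha})$ by scaling. Inequality (11) passes to the closure, so $u/\rho\in L^2$ for every $u$ in the domain of $H$.

To prove (5), recall that for a self-adjoint operator $S\ge\varepsilon>0$, completing the square gives
$$
\langle S^{-1}f,f\rangle=\sup_\varphi\big(2\langle f,\varphi\rangle-\|S^{1/2}\varphi\|^2\big),
$$
where $\varphi$ runs over any form core. Apply this to $S=H+\lambda$ and interchange the suprema over $\lambda>0$ and $\varphi$. For every $b\ge b_*$ we get
$$
\lim_{\lambda\downarrow0}\langle(H+\lambda)^{-1}v,v\rangle=\sup_{\varphi\in\mathcal D_0}\big(2\langle v,\varphi\rangle-Q_b(\varphi)\big).\tag{13}
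$$
If $b>b_*$, substitute $\varphi=\rho\psi$ and apply the same formula to $S=T+b$. The right side of (13) becomes $\langle A\rho v,\rho v\rangle$, which proves (5).

### Step 5. Proof of (c) and (d)

For $b=0$ we have $\beta=0$ and $\gamma_0(0)=1/\Gamma_p(\alpha)$, and (4) sums to $|x-y|^{\alpha-1}/\Gamma_p(\alpha)$, as it should. For any $b>b_*$, formula (4) gives
$$
\frac{g_b(x,y)}{g_0(x,y)}=\Big(\frac mM\Big)^\beta\;\frac{\sum_{j=0}^d\gamma_j(b)}{\sum_{j=0}^d\gamma_j(0)} .
$$
The last fraction is a weighted mean of the numbers $\theta_j=\gamma_j(b)/\gamma_j(0)$, namely
$$
\theta_0=K_b=\frac{p^\tau-p^{-\tau}}{p^\nu-p^{-\nu}}\cdot\frac1{(1+bp^{-\alpha})^2},\qquad
\theta_j=\frac1{(1+bp^{-j\alpha})(1+bp^{-(j+1)\alpha})}\quad(j\ge1).
$$
These numbers are positive and tend to $1$, which already proves (3).

The sequence $(\theta_j)_{j\ge0}$ increases if $b>0$ (then $\nu>\tau$) and decreases if $b<0$ (then $\nu<\tau$). So the mean lies between $K_b$ and $1$. It equals $K_b$ when $d=0$, and it tends to $1$ as $d\to\infty$ because $\sum_j\gamma_j(0)=\infty$. This proves (c).

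For (d), let $v\ge0$ be a nonzero element of $\mathcal D$, and take any $b\in(b_*,0)$. Then $Q_{b_*}\le Q_b$ and $\beta<0$. By (13), (5) and (4), the limit at the critical coupling is at least
$$
\iint g_b(x,y)v(x)v(y)\,dx\,dy\ \ge\ \gamma_0(b)\iint M^{\alpha-1}v(x)v(y)\,dx\,dy .
$$
As $b\downarrow b_*$ we have $\nu\downarrow0$, so $\gamma_0(b)\to\infty$. This proves (d) and completes the proof of the Theorem. ∎

**Remark.** Steps 1–4 use $\alpha<1$ only to pass from $\mathcal D_0$ to $\mathcal D$. So (a) and (b) hold for every $\alpha>0$ if the form is defined on $\mathcal D_0$. For $\alpha\ge1$, this is exactly the space of test functions with $\int|x|^{-\alpha}\varphi^2<\infty$.

## 3. The endpoint and essential self-adjointness

**Proposition.**

**(i)** *Let $b=b_*$, and let $v\in\mathcal D$ be non-negative and nonzero. Then $Hu=v$ has no non-negative weak solution. Hence no fundamental solution satisfies (3), whichever self-adjoint extension is chosen.*

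**(ii)** *Let $b\ge b_*$. Then $H$ is essentially self-adjoint on $\mathcal D_0$ if and only if $b\ge-\Gamma_p(\alpha+\frac12)$. This threshold is strictly larger than $b_*$. For $\alpha<\frac12$ the same criterion holds on $\mathcal D$. For $\alpha\ge\frac12$ and $b\ne0$, $H$ does not map $\mathcal D$ into $L^2$.*

*Proof.* For a weak solution of $Hu=v$ put
$$
u_n=\int u\,e_n/\rho,\qquad v_n=\int\rho\,v\,e_n,\qquad w_n=\sum_kR_\sigma(n,k)u_k .
$$
The series converges absolutely by the integrability condition on $u$, and $(\omega_\sigma-N)w=(u_n)$. By (9) and (10), the equation tested against $\rho e_n$ reads
$$
v_n=au_n-Cw_n=a\,(\omega_\nu w_n-w_{n-1}-w_{n+1}).\tag{14}
$$

(i) Here $\omega_\nu=2$. If $u\ge0$, then (14) shows that $w$ is a non-negative concave sequence on $\mathbb Z$. Such a sequence is constant. So all $v_n$ vanish, a contradiction. A fundamental solution obeying (3) would produce a non-negative solution of size $O(1+|x|^{-\tau})$, which is therefore impossible.

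(ii) Since $\Gamma_p(\frac12)=1$, the condition on $b$ is equivalent to $\nu\ge\alpha/2$.

*Suppose $\nu<\alpha/2$.* Let $w$ be the sequence that vanishes for $n\ge0$ and solves $(\omega_\nu-N)w=\delta_0$. Then $w_{-1}=-1$ and $|w_n|\le|n|p^{\nu|n|}$. Put $(u_n)=(\omega_\sigma-N)w$. Then $u_n=0$ for $n\ge1$ and $u_{-1}=-C/a$. Applying the matrix $R_\sigma$ to $(u_n)$ returns $w$, because $\nu<\sigma$.

The radial functions
$$
u=\rho\sum_n u_ne_n,\qquad \tilde u=\rho\sum_n u_{n-1}e_n
$$
lie in $L^2$, because $2\nu<\alpha$. By (9) and (14), they solve $Hu=ae_0/\rho$ and $H\tilde u=ae_1/\rho$ weakly. So both lie in the domain of the adjoint of $H|_{\mathcal D_0}$. But
$$
\langle Hu,\tilde u\rangle=au_{-1}=-C,\qquad\langle u,H\tilde u\rangle=au_1=0 .
$$
The adjoint is not symmetric, so $H|_{\mathcal D_0}$ is not essentially self-adjoint.

*Suppose $\nu\ge\alpha/2$.* Since $H\ge0$, it suffices to show that every weak solution $u\in L^2$ of $Hu=-u$ vanishes. The differences $1_B-1_{B'}$ of Step 1 are eigenfunctions of $H$ with positive eigenvalues, so $u$ is orthogonal to them. Hence $u$ is radial, and $\sum_n p^{n\alpha}u_n^2=\|u\|^2<\infty$.

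Now $v_n=-p^{n\alpha}u_n$, so (14) gives $Cw_n=(a+p^{n\alpha})u_n$. Thus $u_n$ and $w_n$ have the same sign, and (14) yields
$$
|w_{n-1}|+|w_{n+1}|\ge\omega_\nu|w_n| .
$$
Equivalently, the numbers $t_n=|w_{n-1}|-p^\nu|w_n|$ satisfy $t_n\ge p^{-\nu}t_{n+1}$.

Since $u_n=O(p^{-n\alpha/2})$ and $\sigma>\alpha/2$, we also have $w_n=O(p^{-n\alpha/2})$. So $t_n\to0$ as $n\to+\infty$, and therefore $t_n\ge0$ for all $n$. This means that $p^{n\nu}|w_n|$ is non-increasing in $n$. As $n\to-\infty$ it is $O(p^{n\alpha/2}|u_n|)$, which tends to $0$. Hence $w=0$ and $u=0$.

Finally, if $\alpha<\frac12$, scaling gives $\|H1_{B_r}\|=r^{1/2-\alpha}\|H1_{B_1}\|\to0$ as $r\to0$. So $H|_{\mathcal D}$ and $H|_{\mathcal D_0}$ have the same closure. If $\alpha\ge\frac12$, then $|x|^{-\alpha}1_{B_1}\notin L^2$. ∎

## References

1. A. Bendikov, A. Grigor'yan, S. Molchanov, *Hierarchical Schrödinger-type operators: the case of potentials with local singularities*, arXiv:2006.01821 (2020).
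2. A. Bendikov, A. Grigor'yan, S. Molchanov, *Hierarchical Schrödinger operators with singular potentials*, Trudy Mat. Inst. Steklova 323 (2023), 17–52.
3. J.-F. Burnol, *The explicit formula and the conductor operator*, arXiv:math/9902080 (1999).
4. I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977), 285–294.
5. A. N. Kochubei, *Radial solutions of non-Archimedean pseudodifferential equations*, Pacific J. Math. 269 (2014), 355–369.
6. S. V. Kozyrev, *Wavelet theory as $p$-adic spectral analysis*, Izv. Math. 66 (2002), 367–376.
7. Y. Sun, *Sharp Hardy inequalities for the Vladimirov–Taibleson operator on $\mathbb Q_p^n$*, arXiv:2610.04463 (2026).
8. V. S. Vladimirov, I. V. Volovich, E. I. Zelenov, *$p$-Adic Analysis and Mathematical Physics*, World Scientific, 1994.
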